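\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Clan}{\mathrm{Clan}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Clan words by sorting and double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burks and Pawlowski proved a version of the Matsumoto--Tits theorem for reduced words of $(p,q)$-clans. We give a short proof which needs no classification of atoms: reduced words are recognized by their length and shape, and each can be sorted into a normal form. The same criterion and a double count yield their enumerations of reduced words, without geometry or Schubert polynomials.
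\end{abstract}

\maketitle

\section{Introduction}

Fix $p,q\in\NN$, and put $n=p+q$ and $[n]=\{1,\ldots,n\}$. To specify a \emph{$(p,q)$-clan} $\gamma$, choose an involution of $[n]$ and give each fixed point a sign, so that the signs add up to $p-q$. We picture $\gamma$ as a row of $n$ nodes in which each 2-cycle is an \emph{arc}, and write $\gamma(i)$ for the image of $i$ under the involution. Whenever $\gamma(i)>\gamma(i+1)$, there are \emph{steps} $\gamma\xrightarrow{i}\gamma'$ as follows.
\begin{itemize}
\item If $(i,i+1)$ is an arc, there are two steps, replacing it by ${+}{-}$ and by ${-}{+}$.
\item Otherwise there is one step, which swaps nodes $i$ and $i+1$ together with the signs or arc ends attached to them.
\end{itemize}

\begin{ex}\label{ex:small}
Marking the ends of an arc with equal letters, the steps between $(2,1)$-clans are
\[
\sA{+}\sA\xrightarrow{1}{+}\sA\sA\xrightarrow{2}\{{+}{+}{-},\ {+}{-}{+}\},
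\qquad
\sA{+}\sA\xrightarrow{2}\sA\sA{+}\xrightarrow{1}\{{+}{-}{+},\ {-}{+}{+}\}.
\]
\end{ex}

The set $\Clan_{p,q}$ of $(p,q)$-clans indexes the orbits of $\GL(\CC^p)\times\GL(\CC^q)$ on complete flags in $\CC^n$ \cite{MO}, and the steps are the labelled covering relations of the \emph{weak order} on these orbits \cite{RS}. The minimum $\gamma_{p,q}$ of this order has the arcs $(t,n+1-t)$ for $t\le\min(p,q)$. The maximal elements are the \emph{matchless} clans, those with no arcs. A \emph{reduced word} for $\gamma$ is the sequence of labels on a path of steps from $\gamma_{p,q}$ to $\gamma$. Let $\Red(\gamma)$ be the set of these words, and for any word $a$ on $[n-1]$ put
\[
\Gamma(a)=\{\gamma\in\Clan_{p,q}:a\in\Red(\gamma)\}.
\]
We call $a$ a \emph{clan word} if $\Gamma(a)\neq\varnothing$.

The model for these definitions is the symmetric group. The \emph{product} of a word $a_1\cdots a_\ell$ is $s_{a_1}\cdots s_{a_\ell}\in S_n$, where $s_i$ transposes $i$ and $i+1$, and $\Red(w)$ is the set of shortest words with product $w$.

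\begin{thm}[Matsumoto--Tits; see {\cite[Theorem 3.3.1]{BB}}]\label{thm:MT}
For $w\in S_n$, any two words in $\Red(w)$ are connected by the \emph{Coxeter relations}
\[
\cdots ik\cdots\equiv\cdots ki\cdots\quad(|i-k|>1),\qquad
\cdots iji\cdots\equiv\cdots jij\cdots\quad(|i-j|=1).
\]
\end{thm}

Our main purpose is to give a short proof of the counterpart for clans, due to Burks and Pawlowski.

\begin{thm}[{\cite[Theorem 1.4]{BP}}]\label{thm:main}
Let $\equiv$ be the equivalence relation on words generated by the Coxeter relations and the \emph{flips}
\[
a_1a_2\cdots a_\ell\equiv(n-a_1)a_2\cdots a_\ell\qquad(a_1\notin\{p,q\}).
\]
Any word equivalent to a clan word is a clan word. Two clan words satisfy $a\equiv b$ if and only if $\Gamma(a)=\Gamma(b)$. Thus, on clan words, $\equiv$ is the coarsest equivalence relation making every $\Red(\gamma)$ a union of classes.
\end{thm}

The statement in the 2018 version of \cite{BP} puts no condition on $a_1$, although its proof takes $a_1<\min(p,q)$. The flip we exclude does nothing when $p=q$. When $p\neq q$ it has to be excluded: in Example~\ref{ex:small}, the words $\mathbf1$ and $\mathbf2$ belong to different clans. We show that all other flips preserve $\Gamma$, and that those with $a_1<\min(p,q)$ and their inverses suffice for the converse.

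The proof in \cite{BP} is a study of \emph{atoms}, the products of clan words. It takes from Richardson and Springer \cite{RS} that $\Red(\gamma)$ is closed under the Coxeter relations, and from Can, Joyce and Wyser \cite{CJW} a classification of the atoms. It then encodes atoms by labelled shapes, decides case by case when two labels can be exchanged, and connects the labellings as linear extensions of a poset. In Section~\ref{sec:words} we keep only the unlabelled shapes of \cite{BP}, but attach one to every permutation. A single induction then shows that $\Gamma(a)$ depends only on the length of $a$ and the shape of its product, which proves invariance under both kinds of relation at once. For the converse, we use flips to sort the largest entries of the product. The only theorem quoted is Theorem~\ref{thm:MT}.

The sorting argument has close relatives. Permutations of a given shape form a coset of a subgroup of $S_n$. Chaput, Fresse and Gobet \cite{CFG} showed how to connect the shortest elements of such cosets (see also \cite{CG}), and our argument amounts to a direct proof of the case we need. Marberg \cite{M} generates the atoms of each shape from a distinguished one in all classical types. Relations acting at the start of a word also govern twisted involutions \cite{HH}.

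In Section~\ref{sec:enum} we use our description of $\Gamma(a)$ to reprove the two enumerations in \cite{BP}. Write $f^\lambda$ for the number of standard tableaux of shape $\lambda$, and $g^\nu$ for the number of unmarked standard tableaux of shifted shape $\nu$.

\begin{thm}[{\cite[Theorem 1.5]{BP}}]\label{thm:product}
If $\gamma\in\Clan_{p,q}$ is matchless, and $P$ and $Q$ are the sets of positions of its signs $+$ and $-$, then
\[
\#\Red(\gamma)=(pq)!\prod_{i\in P,\ j\in Q}\frac1{|i-j|}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{BP}}]\label{thm:chains}
Let $p\ge q$ and $\nu=(n-1,n-3,\ldots,p-q+1)$. The number of maximal chains of $\Clan_{p,q}$, counted with their labels, is
\[
2^{pq}g^\nu=2^{pq}\binom{pq}{\nu_1,\ldots,\nu_q}\prod_{i=1}^q\binom{n-2i}{q-i}^{-1}.
\]
\end{thm}

Burks and Pawlowski obtain these from a stable limit of the polynomials of Wyser and Yong \cite{WY} and from involution Stanley symmetric functions. Marberg and Pawlowski \cite{MP} have since treated all noncrossing clans, and other classical types, by way of Richardson varieties. We check instead that reduced words of noncrossing clans obey the same recurrence as pairs of standard tableaux. This takes one identity, Lemma~\ref{lem:uncross}, which is modelled on the transition equations of Lascoux and Sch\"utzenberger \cite{LS}. Its proof inserts a crossing along a wire of a wiring diagram, a device also found in Young's work \cite{Young} on the bumping algorithm of Little \cite{Little}.

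\section{Relations between reduced words}\label{sec:words}

Negating all signs identifies $\Clan_{p,q}$ with $\Clan_{q,p}$ and preserves steps, so assume $p\ge q$ from now on. We compute the product of a word by starting from the list $12\cdots n$ and reading the word from left to right, the letter $i$ swapping the entries in positions $i$ and $i+1$.

Call an entry $t$ \emph{low} if $t\le q$, \emph{high} if $t>p$, and \emph{middle} otherwise. Put $\bar t=n+1-t$. A low entry $t$ and the high entry $\bar t$ are \emph{partners}; middle entries have no partner.

\begin{defn}
The \emph{shape} $\sh(w)$ of $w\in S_n$ is the diagram on the nodes $[n]$ with an unlabelled arrow from the position of each low entry to the position of its partner. A clan \emph{fits} $w$ if
\begin{itemize}
\item its arcs are the rightward arrows of $\sh(w)$;
\item it has opposite signs at the two ends of each leftward arrow;
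\item it has the sign $+$ at the position of each middle entry.
\end{itemize}
Let $C(w)\subseteq\Clan_{p,q}$ be the nonempty set of clans fitting $w$, and let $z_w$ be their common underlying involution.
\end{defn}

As observed for atoms in \cite{BP}, the set $C(w)$ determines $\sh(w)$. Indeed, the arcs give the rightward arrows, and two fixed points are joined by a leftward arrow exactly when their signs are opposite in every member of $C(w)$.

An arc $(c,d)$, always written with $c<d$, has \emph{length} $d-c$. Two arcs or arrows \emph{cross} if their ends alternate. For a clan or an involution $z$, define the \emph{rank}
\[
\rho(z)=pq-(\text{total length of the arcs})+(\text{number of crossing pairs of arcs}).
\]
Up to normalization, this is the length function of Yamamoto \cite{Y}. Note that $\rho(\gamma_{p,q})=0$.

\begin{lem}\label{lem:rank}
Suppose the involution $z$ neither fixes both of $i,i+1$ nor exchanges them. Then $\rho(s_izs_i)=\rho(z)+1$ if $z(i)>z(i+1)$, and $\rho(s_izs_i)=\rho(z)-1$ otherwise.
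\end{lem}

\begin{proof}
Swapping the two nodes interchanges the two cases, so let $z(i)>z(i+1)$. If one node is fixed, the arc at the other gets shorter by $1$. If both are left ends or both are right ends, two nested arcs become crossing arcs of the same total length. Otherwise $i$ is a left end and $i+1$ is a right end, and two crossing arcs become disjoint, each getting shorter by $1$. No other length or crossing changes.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $a$ be any word, with length $\ell$ and product $w$. Then $\rho(z_w)\le\ell$, and
\[
\Gamma(a)=\begin{cases}C(w)&\text{if }\rho(z_w)=\ell,\\ \varnothing&\text{if }\rho(z_w)<\ell.\end{cases}
\]
In particular, $a\in\Red(\gamma)$ if and only if $\gamma$ fits $w$ and $\rho(\gamma)=\ell$.
\end{lem}

\begin{proof}
This holds for the empty word, since $\gamma_{p,q}$ is the only clan fitting the identity. Assume it for $a$, append a letter $i$, and put $z=z_w$ and $z'=z_{ws_i}$. Nodes $i$ and $i+1$ of the shape are swapped, and there are three cases.
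\begin{enumerate}[(i)]
\item The entries $w(i),w(i+1)$ are partners. Their arrow is reversed, so the arc $(i,i+1)$ is deleted if $z(i)>z(i+1)$ and created otherwise.
\item They are not partners, and $z$ fixes $i$ and $i+1$. Then $z'=z$.
\item They are not partners, and $z$ moves $i$ or $i+1$. No arrow changes direction, so $z'=s_izs_i$ and Lemma~\ref{lem:rank} applies.
\end{enumerate}
If $z(i)>z(i+1)$, we are in case (i) or (iii). Then $\rho(z')=\rho(z)+1$, and $C(ws_i)$ consists of the clans reached from $C(w)$ by a step labelled $i$, so the claim passes from $a$ to $ai$. If $z(i)<z(i+1)$, then $\rho(z')\le\rho(z)<\ell+1$, and $\Gamma(ai)=\varnothing$ because no step labelled $i$ starts in $C(w)$.
\end{proof}

\begin{cor}\label{cor:reduced}
If $a$ is a clan word with product $w$, then $a\in\Red(w)$, and the middle entries of $w$ appear in increasing order.
\end{cor}

\begin{proof}
Every word with product $w$ has length at least $\rho(z_w)$, which is the length of $a$. Case (ii) never occurs while $a$ is read, so two middle entries are never swapped.
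\end{proof}

These facts are enough for the main theorem, which can be put as follows.

\begin{thm*}[Theorem~\ref{thm:main}]
If $a\equiv b$, then $\Gamma(a)=\Gamma(b)$. If $\Gamma(a)=\Gamma(b)\neq\varnothing$, then $a\equiv b$.
\end{thm*}

\begin{proof}
A Coxeter relation preserves the product $w$ of a word, and flipping a first letter $k$ changes it to $s_{n-k}s_kw$. If $k<q$ or $k>p$, this exchanges the entries $k$ and $k+1$, which are both low or both high, and also exchanges their partners. If $q<k<p$, it only permutes middle entries. So all the relations preserve length and shape, and by Lemma~\ref{lem:criterion} they preserve $\Gamma$.

Now let $a$ be a clan word with product $w$. If the high entries of $w$ are not in increasing order, then $k+1$ precedes $k$ for some $k>p$. Then $s_kw$ has one inversion fewer than $w$, so some word in $\Red(w)$ begins with $k$. This word is equivalent to $a$ by Corollary~\ref{cor:reduced} and Theorem~\ref{thm:MT}. Flipping it gives an equivalent clan word whose product $s_{n-k}s_kw$ has one inversion fewer among its high entries. Repeating this, we reach a clan word whose product has its high entries in increasing order.

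Suppose that $\Gamma(a)=\Gamma(b)\neq\varnothing$. By the last paragraph, we may assume that the products $v$ and $w$ of $a$ and $b$ have increasing high entries. Lemma~\ref{lem:criterion} gives $C(v)=C(w)$, so $\sh(v)=\sh(w)$. This shape determines both permutations: the heads of the arrows hold $p+1,\ldots,n$ from left to right, each tail holds the partner of its head, and by Corollary~\ref{cor:reduced} the other positions hold $q+1,\ldots,p$ from left to right. Thus $v=w$, and $a,b\in\Red(w)$ are equivalent by Theorem~\ref{thm:MT}.
\end{proof}

\begin{ex}
Let $p=q=2$. The word $\mathbf{2321}$ has product $4132$, whose shape has the arrows $2\to1$ and $4\to3$. It is therefore a reduced word for exactly the clans ${+}{-}{+}{-}$, ${+}{-}{-}{+}$, ${-}{+}{+}{-}$ and ${-}{+}{-}{+}$. Its high entries are sorted by $\mathbf{2321}\equiv\mathbf{3231}\equiv\mathbf{1231}$, the last word having product $3241$.
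\end{ex}

\section{Enumerating reduced words}\label{sec:enum}

We need two more properties of clan words.

\begin{lem}\label{lem:planar}
Let $a$ be a clan word with product $w$.
\begin{enumerate}[(a)]
\item No leftward arrow of $\sh(w)$ crosses another leftward arrow or passes over the position of a middle entry.
\item If one arc of $z_w$ is nested inside another, then the entries of $w$ at the ends of the inner arc never occupy position $1$ or $n$ while $a$ is read.
\end{enumerate}
\end{lem}

\begin{proof}
Partners are adjacent at the moment their arrow turns leftward. From then on they sit at fixed points, and no letter of $a$ swaps two entries that sit at fixed points. This proves (a). For (b), a step never creates an arc, and by the proof of Lemma~\ref{lem:rank} it can change the relative position of two arcs only from nested to crossing or from crossing to disjoint. So the two arcs were nested throughout.
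\end{proof}

Call a clan \emph{noncrossing} if no two of its arcs cross. The next lemma trades a crossing for a pair of signs.

\begin{lem}\label{lem:uncross}
Let $\delta$ be a noncrossing clan with an arc $(i,i+1)$, and suppose that $(c,d)$ is the shortest arc of $\delta$ with $c<i<i+1<d$. Form $\delta^{+-}$ and $\delta^{-+}$ by replacing $(i,i+1)$ with the indicated signs. Form $\delta^\times$ by replacing the two arcs with $(c,i+1)$ and $(i,d)$. Then
\[
\#\Red(\delta^\times)=\#\Red(\delta^{+-})+\#\Red(\delta^{-+}).
\]
\end{lem}

\begin{ex}
For $\delta=\sA{+}\sB\sB\sA$ we have $\Red(\sA{+}\sB\sA\sB)=\{\mathbf{12},\mathbf{24},\mathbf{42}\}$, while $\Red(\sA{+}{+}{-}\sA)=\{\mathbf{23}\}$ and $\Red(\sA{+}{-}{+}\sA)=\{\mathbf{23},\mathbf{32}\}$.
\end{ex}

\begin{proof}[Proof of Lemma~\ref{lem:uncross}]
Put $r=\rho(\delta)$, so that the three new clans have rank $r+1$. Given any word $b$ of length $r+1$, let $w$ be its product, and put $X=w(i)$ and $Y=w(i+1)$. The \emph{weight} of a letter of $b$ is the change it causes in
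\[
(\text{position of }Y)-(\text{position of }X)
\]
as $b$ is read. Call a letter \emph{removable} if deleting it leaves a word in $\Red(\delta)$, and let $W(b)$ be the total weight of the removable letters. Write $\chi(S)$ for $1$ or $0$ according as the statement $S$ is true or false. By Lemma~\ref{lem:criterion}, it suffices to prove that $\sum_bW(b)=0$ and that
\begin{equation}\label{eq:weight}
W(b)=\chi(\delta^{+-}\text{ fits }w)+\chi(\delta^{-+}\text{ fits }w)-\chi(\delta^\times\text{ fits }w).
\end{equation}

\smallskip
\emph{The sum vanishes.} A word with a chosen removable letter has the form $a'ja''$, where $a'a''\in\Red(\delta)$ and $j\in[n-1]$ is arbitrary. Fix $a'$ and $a''$. The position $m$ of $X$ just after the letter $j$ is determined by $a''$, and Lemma~\ref{lem:planar}(b), applied to $a'a''$, gives $1<m<n$. The choice $j=m-1$ moves $X$ one place to the right, the choice $j=m$ moves it one place to the left, and no other choice moves it. The same argument applies to $Y$, so the weights cancel as $j$ varies.

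\smallskip
\emph{Computing $W(b)$.} Deleting a letter that swaps the entries $s$ and $t$ has the effect of exchanging $s$ and $t$ in $w$. By Lemma~\ref{lem:criterion}, the letter is removable exactly when $\delta$ fits the resulting permutation $u$, a condition which depends only on $\{s,t\}$. Together, the letters swapping $s$ and $t$ move $s$ to the right by
\[
\chi(t\text{ precedes }s\text{ in }w)-\chi(t<s).
\]
If $\delta$ fits $u$, then $u(i)$ is low and $u(i+1)$ is its partner. So if $X$ and $Y$ are partners, only letters swapping $X$ with $Y$ can contribute to $W(b)$. This requires $X$ to be high, and their total weight is then $2$.

Otherwise, let $x$ and $y$ be the positions in $w$ of the partners of $X$ and $Y$, where these exist. Only two kinds of letter can contribute:
\begin{itemize}
\item if $Y$ is high, those swapping $X$ with $\bar Y$, of total weight $\chi(\bar Y<X)-\chi(y<i)$;
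\item if $X$ is low, those swapping $Y$ with $\bar X$, of total weight $\chi(x<i)-\chi(\bar X<Y)$.
\end{itemize}
If $X$ is low and $Y$ is high, both kinds give the same $\sh(u)$, with the arrows $i\to i+1$ and $y\to x$. Since $\bar Y<X$ is equivalent to $\bar X<Y$, their weights add up to $\chi(x<i)-\chi(y<i)$. If $Y$ is high and $X$ is not low, the first kind has total weight $\chi(y>i)$, and $u$ has the entry $X$ in position $y$. The case where $X$ is low and $Y$ is not high is the mirror image of this one, obtained by reversing positions and replacing each entry $t$ by $\bar t$.

Hence $W(b)=0$ except in the following situations and the mirror images of (4)--(6). In every row, $\delta$ is also required to fit $w$ away from the positions $i,i+1,x,y$.
\[
\begin{array}{c|l|l|l|r}
&\text{entries}&\text{positions}&\delta\text{ has}&W(b)\\ \hline
(1)&X\text{ high},\ Y=\bar X&&&2\\
(2)&X\text{ low},\ Y\text{ high}&y<i<x&\text{the arc }(y,x)&-1\\
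(3)&X\text{ low},\ Y\text{ high}&x<i<y&\text{opposite signs at }x,y&1\\
(4)&X\text{ middle},\ Y\text{ high}&i<y&\text{the sign $+$ at }y&1\\
(5)&X,Y\text{ high}&i<y<x&\text{opposite signs at }x,y&1\\
(6)&X,Y\text{ high}&i<y,\ x<y&\text{the arc }(x,y)&1
\end{array}
\]

\smallskip
\emph{Comparing with \eqref{eq:weight}.} Recall that $\rho(z_w)\le r+1$ and that $\delta$ has no crossings. In row (6), the arcs of $z_w$ come from those of $\delta$ by deleting $(i,i+1)$ and either deleting $(x,y)$ or shortening it to $(x,i)$. This gives $\rho(z_w)\ge r+2$, so row (6) never occurs. In row (2), the arcs $(y,x)$ and $(i,i+1)$ are replaced by $(y,i+1)$ and $(i,x)$, of the same total length. If $(y,x)\neq(c,d)$, the new arcs cross $(c,d)$ as well as each other, giving $\rho(z_w)\ge r+3$. So row (2) occurs exactly when $\delta^\times$ fits $w$. In row (1) both $\delta^{+-}$ and $\delta^{-+}$ fit $w$, and in rows (3)--(5) exactly one of them does. Neither can fit $w$ when $\delta^\times$ does, so \eqref{eq:weight} holds in all the listed situations.

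It remains to see that if $\delta^{+-}$ or $\delta^{-+}$ fits $w$, then we are in a listed situation. Here $b$ is a clan word, every arrow meeting $i$ or $i+1$ points left, and $X,Y$ are not both middle. If they are partners we are in row (1), so suppose they are not. If $Y$ is high, then $y>i+1$, and we are in row (3), (4) or (5) according as $X$ is low, middle or high. In the last case $y<x$ by Lemma~\ref{lem:planar}(a), and in each case the sign condition holds because $i$ and $i+1$ have opposite signs. The case where $X$ is low is symmetric. Finally, suppose $X$ is not low and $Y$ is not high. Then any arrow at $i$ passes over $i+1$, any arrow at $i+1$ passes over $i$, and at least one of these arrows exists. This contradicts Lemma~\ref{lem:planar}(a).
\end{proof}

\begin{defn}
For a noncrossing clan $\gamma$, let $P(\gamma)$ consist of the positions of its signs $+$ and the left ends of its arcs. Let $Q(\gamma)$ consist of the positions of its signs $-$ and the left ends of its arcs.
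\end{defn}

These sets have sizes $p$ and $q$; they are the data by which Wyser \cite{W} attaches a Richardson variety to $\gamma$. A \emph{slide} on a subset of $[n]$ replaces an element $i+1$ by $i\in[n]$, provided $i$ is not already present. To $P=\{j_1<\cdots<j_p\}$ associate the partition $\lambda(P)=(j_p-p,\ldots,j_1-1)$. Slides on $P$ correspond to removals of a corner box from $\lambda(P)$, so there are $f^{\lambda(P)}$ sequences of slides from $P$ to $[p]$. The following count is also a consequence of \cite[Theorem D]{MP}.

\begin{thm}\label{thm:noncrossing}
Let $\gamma$ be noncrossing, and put $\lambda=\lambda(P(\gamma))$ and $\mu=\lambda(Q(\gamma))$. Then
\[
\#\Red(\gamma)=\binom{|\lambda|+|\mu|}{|\lambda|}f^\lambda f^\mu.
\]
\end{thm}

\begin{proof}
The right side counts the ways to go from $(P(\gamma),Q(\gamma))$ to $([p],[q])$ by sliding in one set at a time. We use induction on $|\lambda|+|\mu|$. This number is $0$ exactly when $\gamma=\gamma_{p,q}$, and then both sides are $1$. Otherwise, it suffices to show for each $i$ that as many reduced words end in $i$ as slide sequences begin with a slide from $i+1$ to $i$.

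There is a step $\beta\xrightarrow{i}\gamma$ exactly when $\gamma(i)<\gamma(i+1)$ and the nodes $i,i+1$ do not carry equal signs. In that case $\beta$ is unique, and $\#\Red(\beta)$ reduced words for $\gamma$ end in $i$. Write $\sL$ and $\sR$ for left and right ends of arcs. Since $\gamma$ is noncrossing, $\beta$ exists exactly when the two nodes read ${\pm}{\mp}$, ${\pm}\sL$, $\sR{\pm}$ or $\sR\sL$. These are also exactly the cases which allow a slide from $i+1$ to $i$, and the slides act by
\[
{\pm}{\mp}\mapsto\sL\sR,\qquad{\pm}\sL\mapsto\sL{\pm},\qquad\sR{\pm}\mapsto{\pm}\sR,\qquad\sR\sL\mapsto{+}{-}\ \text{or}\ {-}{+}.
\]
In the first three cases $\beta$ is noncrossing and the unique slide produces $(P(\beta),Q(\beta))$, so induction applies.

In the last case $\gamma$ has arcs $(c,i)$ and $(i+1,d)$. Replacing them by $(c,d)$ and $(i,i+1)$ gives a clan $\delta$ as in Lemma~\ref{lem:uncross}, and $\beta=\delta^\times$. The two slides produce the pairs of sets attached to the noncrossing clans $\delta^{+-}$ and $\delta^{-+}$. That lemma and induction finish the proof.
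\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $\Delta(P)$ be the product of $j-i$ over all $i<j$ in $P$. The Frobenius form of the hook length formula \cite[(4.11)]{FH} says that
\begin{equation}\label{eq:frobenius}
f^{\lambda(P)}=|\lambda(P)|!\,\frac{\Delta(P)}{\prod_{j\in P}(j-1)!}.
\end{equation}
For a matchless clan, $P$ and $Q$ partition $[n]$, so $|\lambda(P)|+|\lambda(Q)|=pq$. Since $\prod_{j\in[n]}(j-1)!=\Delta([n])$, Theorem~\ref{thm:noncrossing} gives
\[
\#\Red(\gamma)=(pq)!\,\frac{\Delta(P)\Delta(Q)}{\Delta([n])}=(pq)!\prod_{i\in P,\ j\in Q}\frac1{|i-j|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
A labelled maximal chain is determined by its matchless top element and its word, so we sum Theorem~\ref{thm:noncrossing} over complementary sets $P,Q$. Taking complements and reversing time turns a slide sequence from $Q$ to $[q]$ into one from $\{q+1,\ldots,n\}$ to $P$. Hence, for each $0\le k\le pq$, the sum of $f^{\lambda(P)}f^{\lambda(Q)}$ over those $P$ with $|\lambda(P)|=k$ counts all slide sequences from $\{q+1,\ldots,n\}$ to $[p]$. There are $f^{(q^p)}$ of these, so the number of chains is $\sum_k\binom{pq}{k}f^{(q^p)}=2^{pq}f^{(q^p)}$.

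Applying \eqref{eq:frobenius} to the transposed rectangle gives
\[
f^{(q^p)}=(pq)!\prod_{j=0}^{q-1}\frac{j!}{(p+j)!}
=(pq)!\prod_{i=1}^q\frac{(p-i)!\,(q-i)!}{(n-2i+1)!\,(n-2i)!}
=\binom{pq}{\nu_1,\ldots,\nu_q}\prod_{i=1}^q\binom{n-2i}{q-i}^{-1}.
\]
The last expression equals $g^\nu$ by the formula $g^\nu=\binom{|\nu|}{\nu_1,\ldots,\nu_q}\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}$ of \cite{T}, because $\prod_{j=i+1}^q\frac{j-i}{n+1-i-j}=\binom{n-2i}{q-i}^{-1}$.
\end{proof}

\end{document}
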